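\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal C}
\newcommand{\ms}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\sgn}{sgn}

\title[Critical thresholds: a short proof]{On the damped Euler--Poisson
equations with quadratic confinement: A short proof of the critical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp critical thresholds of
Carrillo, Choi and Zatorska for a one-dimensional pressureless gas with linear
damping, Newtonian repulsion and quadratic attraction. One formula for the flow,
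valid for every mass, replaces the local existence theory. One first-order
identity then yields the thresholds, in a few lines for each damping regime and
without subcases. In the oscillatory regime we obtain a single inequality, which
also covers some data omitted from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-dimensional system
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)=0,\\
&\pa_t(\rho u)+\pa_x(\rho u^2)=-\rho u-(\pa W\star\rho)\rho,
\qquad W(x)=-|x|+\frac{|x|^2}{2},
\end{aligned}
\end{equation}
posed on the moving set $\om(t):=\{\rho(t,\cdot)>0\}$, outside of which the
density vanishes. The gas initially fills a bounded interval $\om_0=(a_0,b_0)$,
and
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0)\in H^2(\om_0)\times H^3(\om_0),
\qquad \rho_0>0\ \mbox{ in }\om_0.
\end{equation}
In particular, $\rho_0\in\mc^1([a_0,b_0])$ and $u_0\in\mc^2([a_0,b_0])$. We write
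\[
M_0:=\int_{\om_0}\rho_0\,dx\qquad\mbox{and}\qquad M_1:=\int_{\om_0}\rho_0u_0\,dx.
\]

System \eqref{main} models agents that repel each other at short range and
attract each other at long range. Carrillo, Choi and Zatorska
\cite[Theorem 3.1]{CCZ} characterised the data for which its classical solution
is global in time. They construct a local solution by iteration in Sobolev
spaces. They then compute the velocity and the flow separately for $4M_0<1$,
$4M_0=1$ and $4M_0>1$, and minimise each of the three resulting Jacobians. The
last regime splits into four subcases.

Thresholds of this kind go back to Engelberg, Liu and Tadmor \cite{ELT}, who
treated the Euler--Poisson equations with a constant background. The closest
later work is that of Bhatnagar and Liu \cite{BL}, which includes \eqref{main} on
the whole line. They derive a damped oscillator equation for $1/\rho$ along
characteristics and give two arguments, both resting on a separate local
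existence theorem. The first solves the oscillator equation in each regime and
locates the minima by the second derivative test, with three branches in the
oscillatory regime. The second uses the phase plane and describes the threshold
curves through nonlinear differential equations. Choi, Kim, Koo and Tadmor
\cite{CKKT} developed the latter into a method of Lyapunov functions that allows
variable backgrounds. See also \cite{RCD} for cold plasmas, and \cite{L} for a
recent use of both approaches.

We use the notion of solution from \cite{CCZ}. The characteristic flow is defined
by
\[
\pa_t\eta(t,x)=u(t,\eta(t,x)),\qquad \eta(0,x)=x\in\om_0.
\]
A \emph{classical solution} on $[0,T)$ is a pair $(\rho,u)$ of class
$\mc^1\times\mc^2$ on $\{(t,y):0\le t<T,\ y\in\om(t)\}$ that satisfies
\eqref{main}--\eqref{data} pointwise, and for which every $\eta(t,\cdot)$ is a
diffeomorphism of $\om_0$ onto $\om(t)$. It \emph{blows up in finite time} if the
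largest such $T$ is finite.

Our proof has two steps. In Section \ref{sec:flow} we write down the flow for all
masses at once and prove existence and uniqueness directly. No iteration, a
priori estimate or continuation argument is needed. In Section \ref{sec:thr} we
decide when the Jacobian of the flow vanishes, without computing it in any of the
regimes. We follow its two normal modes instead, each of which is a pure
exponential. For $4M_0\neq1$, blow-up occurs exactly when these exponentials meet
at a height of at least $2\rho_0$, and the thresholds can be read off from this
condition. The main result, Theorem \ref{thm:main}, closes that section. Section
\ref{sec:blow}, which is not needed for the proof, describes the singularity and
gives the version of the theorem for Sobolev solutions.

Several ingredients are borrowed. The oscillator equation for the Jacobian and
the idea of examining its minimum come from \cite{ELT}; see also \cite{CCZ,BL}.
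That the force is affine on increasing maps is familiar from sticky particle
dynamics \cite{BGSW,CG}, and it is used inside the iteration of
\cite[Appendix A]{CCZ}. Normal modes are a textbook device, and for attractive
forces the sign of the growing mode is known to give the threshold
\cite{ELT,CKKT}. Our contribution is to state the condition at the minimum
directly in terms of the modes, and to dispense with the local theory. We do not
rely on any result of the cited papers.

\section{An explicit formula for the flow}\label{sec:flow}

Put $f:=\rho(t,\eta)$ and $v:=u(t,\eta)=\eta'$, where a prime is the time
derivative at fixed $x\in\om_0$. The chain rule gives
\[
(f\pa_x\eta)'=[\pa_t\rho+\pa_x(\rho u)](t,\eta)\,\pa_x\eta
\qquad\mbox{and}\qquad v'=[\pa_tu+u\pa_xu](t,\eta).
\]
Hence, as long as $\pa_x\eta>0$, the problem \eqref{main}--\eqref{data} is
equivalent to
\begin{subequations}\label{lag}
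\begin{align}
f\,\pa_x\eta&=\rho_0,\label{lag1}\\
v'+v&=-\int_{\om_0}\pa W\big(\eta(t,x)-\eta(t,y)\big)\rho_0(y)\,dy,
\qquad v|_{t=0}=u_0.\label{lag2}
\end{align}
\end{subequations}

Let $\xi:=\eta-x$ be the displacement. Since $\pa W(x)=x-\sgn x$, an increasing
flow satisfies
\[
\pa W\big(\eta(t,x)-\eta(t,y)\big)=\pa W(x-y)+\xi(t,x)-\xi(t,y).
\]
For such a flow, \eqref{lag2} is therefore the \emph{linear} problem
\begin{equation}\label{lin}
\xi''+\xi'+M_0\xi=F_0+\int_{\om_0}\xi\rho_0\,dy,
\qquad \xi|_{t=0}=0,\quad \xi'|_{t=0}=u_0,
\end{equation}
where
\[
F_0(x):=-(\pa W\star\rho_0)(x)
=2\int_{a_0}^x\rho_0\,dy-M_0(x+1)+\int_{\om_0}y\rho_0\,dy.
\]
Note that $\pa_xF_0=2\rho_0-M_0$, and that $\int_{\om_0}F_0\rho_0\,dx=0$ because
$\pa W$ is odd.

Let $G(t)$ be the solution of $G''+G'+M_0G=1$ with $G(0)=G'(0)=0$. Then
\begin{equation}\label{sol}
\xi(t,x)=F_0(x)\,G(t)+\Big(u_0(x)-\frac{M_1}{M_0}\Big)G'(t)
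+\frac{M_1}{M_0}(1-e^{-t})
\end{equation}
solves \eqref{lin} for all $t\ge0$. Indeed, both sides of the equation equal
$F_0+M_1(1-e^{-t})$, and the initial conditions hold since $G''(0)=1$.

There is no other solution on any interval $[0,T)$. The difference $h$ of two
solutions has zero initial data and satisfies
$h''+h'+M_0h=\int_{\om_0}h\rho_0\,dy$. This initial value problem is the same for
every $x$, so $h$ does not depend on $x$. The integral is then $M_0h$, which
leaves $h''+h'=0$, and so $h=0$.

With $\xi$ given by \eqref{sol}, we define on $[0,\infty)\times[a_0,b_0]$ the
continuous function
\begin{equation}\label{defJ}
J:=1+\pa_x\xi=1+(2\rho_0-M_0)\,G+\pa_xu_0\,G'.
\end{equation}
For each $x$, it solves
\begin{equation}\label{osc}
J''+J'+M_0J=2\rho_0,\qquad J|_{t=0}=1,\quad J'|_{t=0}=\pa_xu_0.
\end{equation}

\begin{proposition}\label{prop:flow}
Let $0<T\le\infty$. A classical solution on $[0,T)$ exists if and only if $J>0$
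on $[0,T)\times\om_0$. In that case it is unique, and $\eta=x+\xi$, $v=\xi'$,
$f=\rho_0/J$, with $\xi$ as in \eqref{sol}.
\end{proposition}

\begin{proof}
For a classical solution, $\pa_x\eta$ is continuous, never vanishes and equals
$1$ at $t=0$, so it is positive. The displacement thus solves \eqref{lin} and must
be \eqref{sol}. It follows that $J=\pa_x\eta>0$ and, by \eqref{lag1}, that
$f=\rho_0/J$.

Conversely, suppose that $J>0$, and define $\eta,v\in\mc^2$ and $f\in\mc^1$ by
the formulas in the statement. Then $\eta(t,\cdot)$ is increasing, so \eqref{lag}
holds. The map $(t,x)\mapsto(t,\eta(t,x))$ is injective and has Jacobian $J>0$, so
it is a $\mc^2$ diffeomorphism onto its image. Composing $(f,v)$ with its inverse
gives a classical solution $(\rho,u)$.
\end{proof}

\section{The critical thresholds}\label{sec:thr}

Fix $x\in[a_0,b_0]$ with $\rho_0(x)>0$, and omit it from the notation. We call $x$
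\emph{supercritical} if $J(t)\le0$ for some $t>0$. The roots of
$\lambda^2+\lambda+M_0=0$ are
\[
\lambda_1:=\frac{-1+\sqrt\Xi}{2},\qquad \lambda_2:=\frac{-1-\sqrt\Xi}{2},
\qquad \Xi:=1-4M_0,
\]
where $\sqrt\Xi=i\omega$ with $\omega:=\sqrt{4M_0-1}$ if $\Xi<0$. Both have
negative real part, so by \eqref{osc} the function $J$ starts at $1$ and tends to
$2\rho_0/M_0>0$. If it takes a nonpositive value, it therefore attains its minimum
in $(0,\infty)$. Thus $x$ is supercritical if and only if
\begin{equation}\label{min}
J'(t)=0\quad\mbox{and}\quad J(t)\le0\qquad\mbox{for some }t>0.
\end{equation}

Now consider the modes $z_j:=2\rho_0-M_0J+\lambda_jJ'$, $j=1,2$. By \eqref{osc},
\[
z_j'=\lambda_j(2\rho_0-M_0J)-(\lambda_j+M_0)J'=\lambda_jz_j.
\]
This gives the key identity
\begin{equation}\label{key}
2\rho_0-M_0J+\lambda_jJ'=A_je^{\lambda_jt},
\qquad A_j:=\lambda_j\pa_xu_0-M_0+2\rho_0.
\end{equation}
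When $\lambda_1\ne\lambda_2$, the two modes agree exactly when $J'=0$, and their
common value is then $2\rho_0-M_0J$. So \eqref{min} becomes
\begin{equation}\label{meet}
A_1e^{\lambda_1t}=A_2e^{\lambda_2t}\in[2\rho_0,\infty)
\qquad\mbox{for some }t>0.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Case A} ($4M_0<1$): Since
$\lambda_1-\lambda_2=\sqrt\Xi>0$, the two exponentials share a positive value at
a positive time if and only if $0<A_1<A_2$. They do so only when
$e^{\sqrt\Xi\,t}=A_2/A_1$. Hence \eqref{meet} is equivalent to
\begin{equation}\label{A}
0<A_1<A_2\qquad\mbox{and}\qquad
2\rho_0\le A_1^{-\lambda_2/\sqrt\Xi}A_2^{\lambda_1/\sqrt\Xi}.
\end{equation}

\medskip
\noindent$\bullet$ {\bf Case B} ($4M_0=1$): Here $\lambda_1=-\frac12$, and by
\eqref{osc} the identity \eqref{key} reads $(e^{t/2}J')'=A_1$. Thus
$e^{t/2}J'=\pa_xu_0+A_1t$, and \eqref{min} asks for a time $t>0$ with
$\pa_xu_0+A_1t=0$ and $A_1e^{-t/2}\ge2\rho_0$. Such a time exists if and only if
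\begin{equation}\label{B}
\pa_xu_0<0<A_1\qquad\mbox{and}\qquad
2\rho_0\le A_1\exp\Big(\frac{\pa_xu_0}{2A_1}\Big).
\end{equation}

\medskip
\noindent$\bullet$ {\bf Case C} ($4M_0>1$): The modes are complex conjugate, so
\eqref{meet} says that $A_2e^{\lambda_2t}$ meets the half-line
$[2\rho_0,\infty)$. This requires $A_2\ne0$. Write $A_2=|A_2|e^{i\theta}$ with
$\theta\in(0,2\pi]$. The spiral
$A_2e^{\lambda_2t}=|A_2|e^{-t/2}e^{i(\theta-\omega t/2)}$ has decreasing modulus,
and the first $t>0$ at which it lies on the positive real axis is
$2\theta/\omega$. Hence \eqref{meet} is equivalent to
\begin{equation}\label{C}
A_2\ne0\qquad\mbox{and}\qquad 2\rho_0\le|A_2|\,e^{-\theta/\omega}.
\end{equation}

\medskip
Together with Proposition \ref{prop:flow}, these three equivalences give the main
result.

\begin{theorem}\label{thm:main}
The problem \eqref{main}--\eqref{data}, or equivalently \eqref{lag}, has a unique
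maximal classical solution. It blows up in finite time if and only if the
following condition holds at some point $x\in\om_0$.

\smallskip
\noindent{\bf Case A} $(4M_0<1)${\bf:} $\ \pa_xu_0<0$,
$\ M_0-2\rho_0<\lambda_1\pa_xu_0$, and
\[
2\rho_0\le(\lambda_1\pa_xu_0-M_0+2\rho_0)^{-\lambda_2/\sqrt\Xi}\,
(\lambda_2\pa_xu_0-M_0+2\rho_0)^{\lambda_1/\sqrt\Xi}.
\]
{\bf Case B} $(4M_0=1)${\bf:} $\ \pa_xu_0<\min\{0,4\rho_0-\frac12\}$ and
\[
\ln\Big(\frac{8\rho_0}{8\rho_0-2\pa_xu_0-1}\Big)
\le\frac{2\pa_xu_0}{8\rho_0-2\pa_xu_0-1}.
\]
{\bf Case C} $(4M_0>1)${\bf:} The number
$A_2=2\rho_0-M_0-\frac{1+i\omega}{2}\pa_xu_0$ is nonzero, and its argument
$\theta\in(0,2\pi]$ satisfies
\[
2\rho_0\le|A_2|\,e^{-\theta/\omega}.
\]
Otherwise the solution is global in time.
\end{theorem}

\begin{proof}
Set
\[
T^*:=\inf\{t>0:\ J(t,x)\le0\mbox{ for some }x\in\om_0\},
\qquad\inf\emptyset:=\infty.
\]
As $\rho_0$ and $\pa_xu_0$ are bounded, \eqref{defJ} shows that $T^*>0$. By
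Proposition \ref{prop:flow}, there is a unique maximal classical solution, and it
is defined on $[0,T^*)$. The time $T^*$ is finite if and only if some $x\in\om_0$
is supercritical, that is, satisfies \eqref{A}, \eqref{B} or \eqref{C} according
to the case. These are the stated conditions, because
$A_2-A_1=-\sqrt\Xi\,\pa_xu_0$ in Case A and $4A_1=8\rho_0-2\pa_xu_0-1$ in Case B.
\end{proof}

\begin{remark}\label{rem:dict}
Cases A and B have the same form as in \cite[Theorem 3.1]{CCZ}. Case C is
expressed there through
\begin{gather*}
\pa_xC_5=\pa_xu_0,\qquad
\pa_xC_6=\frac2\omega\Big(2\rho_0-M_0-\frac12\pa_xu_0\Big),\\
C_7=\frac{2\omega}{1+\omega^2}\sqrt{(\pa_xC_5)^2+(\pa_xC_6)^2},\qquad
C_8=\arctan\frac{\pa_xC_5}{\pa_xC_6}.
\end{gather*}
In this notation $A_2=\frac\omega2(\pa_xC_6-i\,\pa_xC_5)$, so $|A_2|=M_0C_7$ and
$\tan\theta=-\tan C_8$. Our inequality becomes
$2\rho_0/M_0-C_7e^{-\theta/\omega}\le0$. Its restrictions to the four open
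quadrants are precisely the definitions of the four blow-up sets
$\ms_1,\dots,\ms_4$ of \cite{CCZ}:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &\ms_1&\ms_2&\ms_3&\ms_4\\ \hline
\mbox{signs of }(\pa_xC_5,\pa_xC_6)&(-,+)&(+,-)&(-,-)&(+,+)\\
\mbox{range of }\theta&(0,\frac\pi2)&(\pi,\frac{3\pi}2)&(\frac\pi2,\pi)
 &(\frac{3\pi}2,2\pi)\\
-\theta&C_8&C_8-\pi&C_8-\pi&C_8-2\pi
\end{array}
\]
The two criteria thus coincide at every point where $\pa_xC_5\,\pa_xC_6\ne0$.

The sets $\ms_j$ contain none of the remaining points, but these have to be
included. For example, take $\om_0=(-25,25)$, $\rho_0\equiv\frac1{100}$ and
$u_0\equiv0$, so that every $\ms_j$ is empty. Then $M_0=\frac12$, $\omega=1$,
$A_2=-\frac{12}{25}$ and $\theta=\pi$. Condition \eqref{C} reduces to
$e^\pi\le24$, which is true, so the solution blows up.
\end{remark}

\begin{remark}
The same proof gives the extension to $\om_0=\R$ noted in
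\cite[Remark 3.1]{CCZ}. It only uses that $0<\rho_0\in\mc^1$, that $u_0\in\mc^2$,
that $(1+|x|+|u_0|)\rho_0$ is integrable and, to obtain $T^*>0$, that $\rho_0$ and
$\pa_xu_0$ are bounded.
\end{remark}

\section{Blow-up behaviour and regularity up to the boundary}\label{sec:blow}

We first check that a finite $T^*$ marks an actual singularity.

\begin{corollary}
If $T^*<\infty$, then $J(T^*,\bar x)=0$ for some $\bar x\in[a_0,b_0]$, and
$\inf_{\om(t)}\pa_xu(t,\cdot)\to-\infty$ as $t\uparrow T^*$. If
$\rho_0(\bar x)>0$, then also $\sup_{\om(t)}\rho(t,\cdot)\to\infty$.
\end{corollary}

\begin{proof}
The point $\bar x$ exists by compactness and the continuity of $J$. The function
$J(\cdot,\bar x)$ is analytic, nonnegative on $[0,T^*]$ and not identically zero.
Its zero at $T^*$ therefore has finite order, so $J\to0^+$ and $J'/J\to-\infty$ at
$\bar x$ as $t\uparrow T^*$. In $\om_0$ we have $\pa_xu(t,\eta)=J'/J$ and
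$\rho(t,\eta)=\rho_0/J$. Both claims follow by letting $x\to\bar x$ for each fixed
$t<T^*$ close to $T^*$.
\end{proof}

The definition of a classical solution imposes nothing at the endpoints of
$\om_0$. If the solution is required to stay in the Sobolev class of its data, the
thresholds are unchanged, but they must also be tested at any endpoint where the
density is positive.

\begin{corollary}
The solution is global and satisfies
$(f,v)\in\mc([0,\infty);H^2(\om_0)\times H^3(\om_0))$ if and only if no
$x\in[a_0,b_0]$ with $\rho_0(x)>0$ satisfies the condition of Theorem
{\rm\ref{thm:main}}.
\end{corollary}

\begin{proof}
Section \ref{sec:thr} shows that such a point satisfies the condition exactly when
it is supercritical. If the solution is global and in the stated class, then
$\rho_0\le\|f(t,\cdot)\|_{L^\infty}J(t,\cdot)$ in $\om_0$ for every $t$. By
continuity this holds on $[a_0,b_0]$, so no point is supercritical.

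Conversely, suppose that no point is supercritical. Then $J>0$ wherever
$\rho_0>0$, and $J\ge0$ everywhere by continuity. At an endpoint with $\rho_0=0$,
a zero of $J$ would also be a zero of $J'$. Equation \eqref{osc} would then force
$J\equiv0$ at that endpoint, contrary to $J|_{t=0}=1$. Hence $J>0$ on
$[0,\infty)\times[a_0,b_0]$. Since $F_0\in H^3$, formulas \eqref{sol} and
\eqref{defJ} give $v\in\mc([0,\infty);H^3)$ and $J\in\mc([0,\infty);H^2)$.
Finally, $H^2(\om_0)$ is a Banach algebra in which functions bounded away from
zero are invertible, so $f=\rho_0/J\in\mc([0,\infty);H^2)$.
\end{proof}

\end{document}
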